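# Pulse-coupled linear oscillators: from positive feedback to a proof of synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A population of $N$ identical linear integrate-and-fire oscillators, with global pulses $\alpha/N$ and random initial states, is proved to synchronize with probability $1-O(1/N)$ for every $0<\alpha\le1$. If the smallest prime factor of $N$ is $p$, the failure probability is $O(N^{-(p-1)})$, and for $\alpha=1$ this order is exact. For $\alpha<1$, synchronization takes of order $\log N$ cycles.

---

Relaxation oscillators that communicate by short pulses often end up firing in unison, as do fireflies and cardiac pacemaker cells [1]. For identical, globally coupled oscillators, Mirollo and Strogatz [2] proved this for almost every initial state, provided that charging slows down towards the threshold. Christensen [3] and Bottani [4] pointed out a second mechanism, which also works for linear charging: a large synchronous group gains on a smaller one and absorbs it. This feedback stops only when all groups have the same size. Bottani showed that a first pair forms with overwhelming probability, but relied on simulations to exclude a later tie. In [5] he identified a bound on the probability of a tie as the missing step of the proof.

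Senn and Urbanczik [6] proved that similar linear oscillators synchronize for generic parameters, which leaves out identical ones. The growth of groups has been solved in a model whose states are randomized at each firing [7]. The closest work is that of O'Keeffe [8], on a variant with pulses $1/N$ and no avalanches. He obtains the failure probability $N^{-N}$ for prime $N$ and exact counts for small $N$. For composite $N$ with smallest prime factor $p$, he conjectures from numerical data the law $C_pN^{-(p-1)}$. We know of no earlier proof, in either model, that the failure probability tends to zero for even $N$.

This letter supplies the missing step for Bottani's model, with the exponent conjectured in [8]. A tie between $k$ groups requires their leading oscillators to be exactly $N/k$ apart in the firing order. We show that a window containing a fixed fraction of the oscillators offers on average only a bounded number of possible leaders, whatever happens outside it. Disjoint windows then supply the factors $1/N$.

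*The model.* Each oscillator has a state $E_i\in[0,1]$ that grows at unit speed. On reaching 1 it fires: it is reset to 0 and adds $\alpha/N$ to the other states. Those pushed to the threshold fire in turn, in an instantaneous avalanche. An oscillator that has fired stays at 0 until the avalanche ends, so the participants form a group that never splits. The initial states are independent and uniform. A cycle consists of $N$ successive firings.

Let $P_N(k)$ be the probability of ending with $k$ groups, and $T_N$ the number of cycles needed to reach a single group. Constants $c,C>0$ depend only on $\alpha$ unless stated otherwise, and may change from line to line.

We prove four statements. For $0<\alpha\le1$, all $N$ and all $k\ge2$,
$$P_N(k)\le (Ck/N)^{k-1}.\tag{1}$$
For a fixed prime $p$, and $N$ with no prime factor below $p$,
$$1-P_N(1)=O\big(N^{-(p-1)}\big).\tag{2}$$
The case $p=2$ covers all $N$. For $\alpha=1$, fixed $k\ge2$ and all large multiples $N$ of $k$,
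$$P_N(k)\ge c_kN^{-(k-1)}.\tag{3}$$
For $\alpha<1$,
$$\Pr(c\log N\le T_N\le C\log N)\to1.\tag{4}$$

*Avalanches as records.* Put $v=1/\alpha-1$, and let $u$ be $N/\alpha$ times the elapsed time plus the number of firings so far. Oscillator $i$ first fires when $u$ reaches $y_i=(N/\alpha)(1-E_i(0))$. Choose the labels so that $y_1<\dots<y_N$. Each later firing is due when $u$ has advanced by $N/\alpha$ from the end of the oscillator's last avalanche, so firings occur in cyclic order.

Give the $(t+1)$-th firing of oscillator $i$ the index $j=i+tN$. Let $y_j$ be the value of $u$ at which it is due, and put $w_j=y_j-j$. An avalanche started by firing $i$ continues through $l$ as long as $y_l\le y_i+l-i$. It is therefore the interval $[i,R)$, where $R\le i+N$ is the first later index with $w_R>w_i$, and
$$w_{j+N}=w_i+(R-j)+Nv\qquad(i\le j<R).\tag{5}$$
The starts of avalanches are the strict records of $w$. If $l>N$ is a start, so is $l-N$, since otherwise $w_l=w_{l-1}-1$.

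It is convenient to treat every firing as if it had started its own avalanche. Put $Z_j=w_j$ for $j\le N$, and
$$Z_{j+N}=Z_j+(R_j-j)+Nv,\qquad R_j=\min\{l>j:Z_l>Z_j\}.\tag{6}$$
This is a valid recursion because $Z_{j+N}>Z_j$ forces $R_j\le j+N$.

We claim that $Z\le w$, with equality at all starts. Assume this for indices below $i+N$, where $[i,R)$ is an avalanche. Then $Z_j\le w_i=Z_i$ on $[i,R)$. Also $Z_R>Z_i$, by the assumption if $R<i+N$ and by (6) otherwise. Hence $R_i=R$ and $R_j\le R$ on $[i,R)$. Comparing (5) with (6) extends the claim to indices below $R+N$. Thus $Z$ and $w$ have the same records.

If two successive groups keep the sizes $m$ and $m'$ forever, the difference of $Z$ between their starts changes by $m'-m$ per cycle and stays positive. Going round the cycle, we recover the observation of [4] that the final groups are equal. In particular $P_N(k)=0$ unless $k$ divides $N$.

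Now put $X_j(t)=Z_{j+tN}-tNv$ and $x_j=X_j(0)$. We call $j$ a site, $X_j(t)$ its position at time $t$, and $m_j(t)$ below its mass. Equation (6) becomes
$$X_j(t+1)=X_j(t)+m_j(t),\qquad m_j(t)=\min\{d\ge1:X_{j+d}(t)>X_j(t)\}.\tag{7}$$
Say that $j$ *covers* $l$ at time $t$ if $j<l<j+m_j(t)$. Every solution of (7) has two properties.

(a) *Covering is permanent, so masses never decrease.* If $j$ covers $l$, then $X_l\le X_j$ and $l+m_l\le j+m_j$. Hence $X_l<X_j$ at the next step, for every such $l$.

(b) *For $j<b$, the numbers $\min\{X_j(t),x_b\}$, and the masses $m_j(t)$ at times when $X_j(t)<x_b$, depend only on $x_j,\dots,x_b$.*Property (b) follows by induction on $t$. A site below $x_b$ cannot cover $b$, and comparing it with the sites up to $b$ requires only their truncated positions.

The points $y_1,\dots,y_N$ cut $[0,N/\alpha]$ into $N+1$ gaps, and $x_{j+1}-x_j$ is a gap minus 1 for $1\le j<N$. The gaps are independent exponentials of mean $1/\alpha$, conditioned on their sum. We call the unconditioned law the *free law*. The joint density of any $h\le N/2$ gaps, relative to the free law, is at most
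$$g(N-h)/g(N)\le2,\qquad g(n)=n^ne^{-n}/n!,\tag{8}$$
by Stirling's formula. Under the free law we also use (7) on an infinite line. It is well defined there, since $x$ is unbounded above.

*Possible leaders.* Fix a window of sites $[a,b]$. A site is a *leader* at time $t$ if it lies strictly above all earlier sites of the window. We construct a set $\mathcal C=\{c_0>c_1>\cdots\}$ that depends only on the gaps in the window.

Start with $c_0=b$, $\tau_0=0$ and the constant line $\ell_0(t)=x_b$. Let $\tau_{r+1}$ be the first time $t\ge\tau_r$ at which some site of $[a,c_r)$ has $X_j(t)\ge\ell_r(t)$. If there is no such time, stop. Otherwise let $c_{r+1}$ be the highest site of $[a,c_r)$ at that time, taking the first in case of a tie, and put
$$\mu_{r+1}=c_r-c_{r+1},\qquad \ell_{r+1}(t)=X_{c_{r+1}}(\tau_{r+1})+\mu_{r+1}(t-\tau_{r+1}).$$

For $r\ge1$, the site $c_r$ covers all of $(c_r,c_{r-1})$ at time $\tau_r$. By (a), $X_{c_r}(t)\ge\ell_r(t)$ for $t\ge\tau_r$, and this is also true for $r=0$. For $\tau_r\le t<\tau_{r+1}$, the site $c_r$ is therefore a leader. The sites of $[a,c_r)$ then evolve without reference to anything beyond it. By induction, $\mathcal C$ is determined by the window. It has three properties.

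(i) *A leader that covers $b$ belongs to $\mathcal C$.* Let $j$ be such a site at time $t$, with $\tau_r\le t<\tau_{r+1}$. Since $c_r$ is a leader, $j$ does not cover it, so $c_r\le j$. Every site of $(c_r,b)$ outside $\mathcal C$ is already covered. Hence $j\in\mathcal C$.

(ii) *The spacings increase: $\mu_{r+1}>\mu_r$ for $r\ge1$.* At time $\tau_r$ all sites of $[a,c_r)$ are strictly below $\ell_r$. So $c_{r+1}$ reaches this line from below, by a step larger than its slope $\mu_r$. That step is at most $c_r-c_{r+1}$, because $c_r$ was not covered when it was taken.

(iii) *For $r\ge1$, the site $c_r$ is a leader at time $\tau_r$, at a position at least $\max_{[a,b]}x$.* This holds for $r=1$ by construction, and the positions $X_{c_r}(\tau_r)$ do not decrease with $r$.

A window may also straddle the seam between sites $N$ and 1. For $-N<l\le0$, the definition of $X_l(t)$ makes sense for $t\ge1$, and (7) holds from then on. Put
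$$X_l(0)=X_l(1)-(1-l)=y_{l+N}-N/\alpha-1.$$
This is below $x_1$, so no such site is chosen at time 0. Its first step is prescribed, and is at most its distance to any $c_r\ge1$. The construction and (i)–(iii) therefore hold unchanged.

*Equal groups.* An interval $I$ of sites has a *$\mu$-nucleus* if there are $j<b'$ in $I$ and a time $t$ with $m_j(t)\ge\mu$ and $X_j(t)<x_{b'}$. By (b), this depends only on the gaps in $I$. The main estimate, proved in the next section, is that under the free law
$$\Pr\big([0,K_0\mu]\text{ has a }\mu\text{-nucleus at a time }t\le C\log2\mu\big)\ge p_0\tag{9}$$
for all integers $\mu\ge1$. Here $K_0$ and $p_0>0$ depend only on $\alpha$.

Consider a window made of a rear part of at most $3n$ sites, followed by a front part spanning $n$ gaps that lies after any seam. Suppose the front part has a $\mu$-nucleus at site $j$ and time $t$. The sites of $(j,j+\mu)$ are below $x_{b'}$ up to time $t$ and covered afterwards. By (iii), none of them is in $\mathcal C$. By (ii), the points of $\mathcal C$ in the rear part are then at least $\mu$ apart.

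By (9) and independence, the front part has no $2\mu$-nucleus with probability at most $(1-p_0)^{\lfloor n/(2K_0\mu)\rfloor}$. Summing over the largest dyadic size of a nucleus gives
$$\mathbb E\,|\mathcal C\cap\text{rear part}|\le1+\sum_{\mu=2^i\le n}\frac{3n}{\mu}(1-p_0)^{\lfloor n/(2K_0\mu)\rfloor}\le C_1.\tag{10}$$

We deduce the following. Fix $k\ge2$ and sizes $L_1,\dots,L_k\ge L$ with sum $N$. Then
$$\Pr(\text{the system ever has groups of these sizes, in this cyclic order})\le N(C/L)^k.\tag{11}$$
We may assume $L\ge10$, and we put $n=\lfloor L/10\rfloor$. The first sites of the groups, taken modulo $N$ in $(-2n,N-2n]$, are at least $L$ apart. One of them determines the others. Each is at some time a leader that covers the next $L-1$ sites.

Apply (10) to the window $[a,a+2n]$ with rear part $[a,a+n)$. There is an offset $0\le o<n$, independent of $a$, for which $a+o\in\mathcal C$ has free probability at most $C_1/n$. To a first site $b>n$ assign the window $[b-o,b-o+2n]\subset[1,N]$. At most one first site lies in $(-2n,n]$. To it assign the fixed window $(-2n,2n+1]$, with rear part $(-2n,n]$.

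The $k$ windows use disjoint sets of gaps, at most $N/2$ in all. By (i), each first site belongs to the set $\mathcal C$ of its window. Use (8) and independence, and sum over the placements. For the fixed window, the sum over the site is bounded by (10). The probability in (11) is thus at most
$$2N(C_1/n)^k+2kC_1(C_1/n)^{k-1}.$$
Since $kL\le N$, this proves (11). Taking $L=N/k$ gives (1).

To obtain (2), sum (1) over $p\le k\le N/(2C)$. The terms with $k\le\sqrt N$ contribute $O(N^{-(p-1)})$, and the others at most $N2^{1-\sqrt N}$. If $k>N/(2C)$, all final groups have fewer than $2C$ members. This excludes any run of $\lceil2C\rceil$ gaps shorter than 1 between successive $y_i$. By (8), it has probability $O(e^{-cN})$.

*Growth of groups.* We now prove (9), working under the free law with $x_0=0$. For any fixed $\mu$, a nucleus at time 0 has positive probability, so only large $\mu$ matters.

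For $\alpha=1$, the walk $x$ is centered. Suppose that its maximum on $[0,2\mu]$ is attained in $[0,\mu]$ and is exceeded by $x_{3\mu}$. This gives a $\mu$-nucleus at time 0. By Donsker's theorem its probability has a positive limit.

For $\alpha<1$, divide all positions by $v$ and put $\rho=1/v$. A site now moves by $\rho m_j(t)$ per step. The increments of $x$ have mean 1 and are at least $-\rho$. For fixed $\Lambda$ and $\eta>0$, the law of large numbers gives $|x_l-l|\le\eta n$ on $[0,\Lambda n]$ with probability $1-o(1)$. We call such a configuration regular.

Put $K=\lceil\rho\rceil+4$, $A=8K^2$ and $n_i=A^i$. We use three events:

- $D(n,t)$: some site $0\le j<n$ has $X_j(t)\ge x_{j+n}$.
- $F(n,t,\varepsilon)$: some site $0\le j<2n$, at some time $s\le t$, has $m_j(s)\ge\varepsilon n$ and $x_{Kn}-2Kn\le X_j(s)<x_{Kn}$.
- $Q(n,B,t)$: all sites $0\le l\le KBn$ have $|x_l-l|\le n$ and $X_l(t)\le l+3n$.

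These describe a site that has travelled far, a nucleus, and a long quiet stretch. By (b), $D$ depends on the gaps in $[0,2n]$ and $F$ on those in $[0,Kn]$. The event $Q$ depends only on gaps to the right of 0. Write $f$ and $q$ for the probabilities of $F$ and $Q$.

For a small $\delta>0$, chosen below, let $t_i$ be the first time with $\Pr D(n_i,t)\ge\delta$. It is finite because every site moves, and positive for large $i$ by regularity.

**1. A nucleus sweeps a quiet stretch.** For an integer $B\ge A$ put
$$h=h(\varepsilon,B)=\Big\lceil\frac{2K+6}{\rho\varepsilon}\Big\rceil+\Big\lceil\frac{\log B}{\log(1+\rho/2)}\Big\rceil .$$
We claim that
$$f(Bn,t+h,\tfrac12)\ge q(n,B,t+h)\Big[1-\big(1-f(n,t,\varepsilon)\big)^{\lfloor B/K\rfloor}\Big].\tag{12}$$

Put $n'=Bn$. Among the $\lfloor B/K\rfloor$ successive intervals of length $Kn$ in $[0,n']$, let $[a-Kn,a]$ be the first on which the translate of $F(n,t,\varepsilon)$ holds. The translate of $Q(n,B,t+h)$ to $a$ is independent of this choice. Suppose it holds as well. Measure positions from $x_a$, and let $Y(s)$ be the highest position among the sites of $[a-Kn,a)$.

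The nucleus gives $Y(t+s)\ge-2Kn+\rho\varepsilon ns$. So $Y\ge6n$ after a number of steps equal to the first term of $h$. Whenever $Y\ge6n$, up to time $t+h$, the highest site covers all later sites up to $a+\min(Y,n')-3n$, by $Q$. Its mass is then at least $\min(Y,n')/2$. Hence $Y$ is multiplied by at least $1+\rho/2$ per step until it reaches $n'$. This happens at some time $s\le t+h$, and the highest site then has mass at least $n'/2$.

Since $Y(0)\le\rho Kn<n'$, we have $s\ge1$. At time $s-1$ all sites of $[a-Kn,a)$ were below $x_{a+n'+n}$, so their masses were at most $n'+(K+1)n$. Therefore
$$n'\le Y(s)<(2+\rho)n'\le(K-2)n'\le x_{Kn'}\le Kn'.$$
Thus $F(n',t+h,\frac12)$ holds, which proves (12).

Put $H=h(\frac12,A)$ and require $\delta\le1/(8KA)$. If $t+H<t_i$, then $Q(n_i,A,t+H)$ can fail only through irregularity or through one of $KA+1$ translates of $D(n_i,t+H)$. So $q\ge\frac12$ for large $i$. Since $1-(1-f)^8\ge\min(4f,\frac12)$, we obtain
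$$f(n_{i+1},t+H,\tfrac12)\ge\min\{2f(n_i,t,\tfrac12),\tfrac14\}\qquad\text{if }t+H<t_i.\tag{13}$$

**2. Rapid progress produces nuclei.** Call $i$ *fast* if $t_i-t_{i-1}\le2H$, and *slow* otherwise. Put $\varepsilon_1=\min\{1/A,\,1/(8\rho(2H+1))\}$. For large fast $i$ we claim that
$$f(n_i,t_i,\varepsilon_1)\ge\delta/2.\tag{14}$$

Write $n=n_i$. Suppose that $D(n,t_i)$ holds at site $j$, that $F(n,t_i,\varepsilon_1)$ fails, and that $|x_l-l|\le n/20$ on $[0,Kn]$. Up to time $t_i$, a site of $[0,2n)$ then has mass less than $\varepsilon_1n$ as long as it is below $x_{Kn}$.

Let $l\in[j,j+n/2]$ satisfy $X_l(t_i)\ge x_{j+n}$, as $j$ itself does. When $l$ first reaches $x_{j+n}$, it overshoots by less than $n/8$ and is still below $x_{Kn}$. Its mass is then less than $\varepsilon_1n$. So some site of $(l,l+\varepsilon_1n)$ has also reached $x_{j+n}$ by time $t_i$. Moreover, the earlier steps of $l$ were shorter than $\rho\varepsilon_1n$, so
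$$X_l(t_{i-1}-1)\ge x_{j+n}-n/8\ge x_{l+n_{i-1}}.$$

Such sites therefore occur in every interval $[un_{i-1},(u+1)n_{i-1})$ contained in $[j,j+n/2]$. Hence, for some $u<2A$, the translates of $D(n_{i-1},t_{i-1}-1)$ to intervals $u$ and $u+2$ both hold. They are independent, so this has probability at most $2A\delta^2\le\delta/4$. Since $\Pr D(n,t_i)\ge\delta$, (14) follows.

**3. Quiet stretches exist.** For integers $B,h\ge1$ there is $\gamma(B,h)>0$, *independent of $\delta$*, such that for $\delta\le\gamma/4$ and large $i$,
$$q(n_i,B,t_i+h)\ge\gamma/2.\tag{15}$$

We use a known Ramsey argument [9]. Let $\xi_0,\xi_1,\dots$ be independent and identically distributed, and let $\varphi$ be a function of $r$ arguments with finitely many values. Then $\varphi(\xi_u,\dots,\xi_{u+r-1})$ is the same for $u=0,\dots,U$ with a probability bounded below in terms of $r$, $U$ and the number of values only.

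To see this, color each increasing $r$-tuple of indices from $\{1,\dots,W\}$ by the corresponding value of $\varphi$. For $W$ large enough, Ramsey's theorem gives a monochromatic subset of size $U+r$. All subsets of that size are equally likely to be monochromatic, so each has probability at least $\binom W{U+r}^{-1}$.

Write $n=n_i$. Fix a power $M$ of $A$ with $M\ge1+(h+1)(3\rho+1)$, and put $d=n/M$. For the blocks $I_u=[ud,(u+1)d)$ and the times $t_i-1\le s\le t_i+h$, define
$$\kappa_u(s)=\Big\lfloor d^{-1}\Big(\min\big\{\max_{j\in I_u}X_j(s),\ x_{ud+4n},\ x_{ud}+3n\big\}-x_{ud}\Big)\Big\rfloor .$$
By (b), the vector $\kappa_u$ is a function of $4M$ successive blocks of gaps, and the function is the same for every $u$. Its entries lie between $-4\rho M-1$ and $3M$. So with probability at least some $\gamma(B,h)>0$, the vectors $\kappa_0,\dots,\kappa_{KBM}$ all equal one vector $\kappa$.

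At a cost $\delta+o(1)$, we may also assume that $D(n,t_i-1)$ fails and that $|x_l-l|\le d/4$ on $[0,(KB+5)n]$. Block $I_0$ then gives $\kappa(t_i-1)\le M+1$.

As long as $\kappa(s)<3M$, the minimum in the definition is attained by its first entry. Block $I_2$ then contains a site higher than all of $I_0$. So the masses in $I_0$ are less than $3d$, and
$$\kappa(s+1)\le\kappa(s)+3\rho+1.$$
It follows that $\kappa(t_i+h)\le2M$. This bound applies to every block, and gives $X_l(t_i+h)\le l+3n$ on $[0,KBn]$. This proves (15).

**4. All scales.** Choose $J$ so large that $H_0=h(\varepsilon_1,A^J)\le(2J-1)H$. This is possible because $H_0\le JH+C$. Only now fix
$$\delta=\min\{\gamma(A^J,H_0)/4,\ 1/(8KA)\}.$$
Then fix $i_0$ beyond which the preceding estimates hold.

If $i>i_0$ is fast, then (14), (15) and (12) give
$$f(n_{i+J},t_i+H_0,\tfrac12)\ge f_0:=\gamma\delta/4 .$$
If the indices $i+1,\dots,i+J+r$ are slow, then
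$$t_{i+J+r}>t_i+2H(J+r)\ge t_i+H_0+(r+1)H,$$
so (13) applies at index $i+J+r$. Up to and including the next fast index, we therefore have
$$f(n_{i+J+r},t_i+H_0+rH,\tfrac12)\ge\min\{2^rf_0,\tfrac14\}.\tag{16}$$
Before the first fast index after $i_0$, the same iteration of (13) starts from $f(n_{i_0+1},0,\frac12)$. This number is positive, because a run of short gaps followed by suitable longer ones realizes $F$ at time 0.

Thus for every $i'>i_0$, at some scale between $n_{i'-J}$ and $n_{i'}$, the event $F$ with $\varepsilon=\varepsilon_1$ holds at some time with probability bounded below. This is (9) apart from the bound on the time.

For that bound it suffices to show $t_i=O(i)$. Suppose $f(n_i,t,\varepsilon)\ge\delta/2$, and let $a\ge1$. With probability at least $2\delta$, one of eight disjoint translates of $F$ in $[0,n_{i+a}]$ holds. Its nucleus moves by at least $\rho\varepsilon n_i$ per step. Regularity then gives
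$$t_{i+a}\le t+\lceil2A^a/(\rho\varepsilon)\rceil.\tag{17}$$
After a fast index $i$, use (14) and (17) for bounded $a$. Once the right side of (16) exceeds $\delta/2$, use (16) and then (17) with $a=1$. This yields $t_{i+a}\le t_i+Ca$ up to and including the next fast index. The initial run of slow indices is treated in the same way. Hence $t_i=O(i)$, and (9) is proved.

*Synchronization time.* We return to the original units, with $\alpha<1$. We first show that small groups cannot survive for long.

Suppose that $\beta,\beta+N,\dots,\beta+hN$ all start avalanches, the last of size $m$. Suppose also that some firing $j\in[\beta,\beta+N)$ belongs to an avalanche of size $M$. By (6), the running maximum of $Z$ gains at least $M+Nv$ per cycle along $j,j+N,\dots$. Consequently
$$h(m+Nv)\ge Z_{\beta+hN}-Z_\beta\ge(h-1)(M+Nv),$$
so that
$$m\ge M-N/(\alpha h).\tag{18}$$

Apply (9) to disjoint intervals among the first $N/2$ sites, and use (8). Within $C\log N$ cycles some group has at least $\eta N$ members, except with a probability that tends to zero with $\eta$. The constant $C$ does not depend on $\eta$.

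Take $h\ge2/(\alpha\eta)$. By (18), after $h+1$ further cycles all groups have at least $\eta N/2$ members, so there are at most $2/\eta$ of them. Consider the next $\lceil2/\eta\rceil$ blocks of $2h$ cycles. Either the system synchronizes during them, or some block contains no absorption.

In the second case, (18) shows that there are $k\ge2$ groups whose sizes are all within $N/(\alpha h)$ of $N/k$. Summing (11) over these sizes bounds the probability, for large $N$, by
$$\sum_{2\le k\le2/\eta}(2C/\eta)^k\big(3/(\alpha h)\big)^{k-1}.$$
Letting $N\to\infty$, then $h\to\infty$, and then $\eta\to0$ proves the upper bound in (4).

For the lower bound, note that $x_{l+N}\ge x_l+Nv$. By (8), Chernoff's inequality and a union bound, with probability tending to one,
$$x_{b+m}-x_b\ge vm/2-C\log N\qquad(1\le b\le N,\ m\le N/2).$$
A site $b$ that covers $b+m$ at time $t$ has $\sum_{s<t}m_b(s)\ge x_{b+m}-x_b$. Therefore
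$$\min\{m_b(t),N/2\}\le C\Big(\log N+\sum_{s<t}m_b(s)\Big).$$
Masses thus grow at most geometrically from a size of order $\log N$, and cannot reach $N/2$ before $c\log N$ cycles.

*The conservative case.* It remains to prove (3). Here $\alpha=1$ and $v=0$, and constants may depend on $k$. Put $L=N/k$. Choose $j\in[L/20,L/10]$ and set $b_r=j+rL$. Let $\mathcal A_j$ be the event that, in the first cycle:

- each of $b_0,\dots,b_{k-1}$ starts an avalanche, of size $a_r$ say;
- $0.6+0.2r/k\le a_r/L\le0.6+0.2(r+1)/k$ for $r\le k-2$;
- $b_{k-1}$ covers all later sites up to $N$, and $x_{b_{k-1}}\le C\sqrt L$.

On this event all $x_l$ with $1\le l\le N$ lie in $(-1,C\sqrt L]$. A site $l<b_0$ has mass at most $L/10$ at times 0 and 1, because $b_0$ is above it at both times. A site between $b_r$ and $b_{r+1}$, with $r\le k-2$, is either covered by $b_r$ or has mass at most $0.4L$ at time 0.

Since $X_{N+l}(t)=X_l(t+1)$, the site $b_k=b_0+N$ is above all earlier sites at time 0. Hence $0.9L\le a_{k-1}\le L$. At time 1, each $b_r$ with $r<k$ is then above all sites of $(b_r,b_{r+1})$, and $X_{b_r}(1)=x_{b_r}+a_r$ increases with $r$. The position $X_{b_k}(1)=X_{b_0}(1)+L$ is higher still.

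The second cycle therefore produces $k$ groups of size $L$ led by the $b_r$. By (5), this configuration repeats forever. In particular the events $\mathcal A_j$ are disjoint.

To estimate $\Pr\mathcal A_j$, view the $y_i$ as a unit Poisson process conditioned to have $N$ points in $[0,N]$. The conditioning event has probability of order $L^{-1/2}$. Before conditioning, the avalanches are the busy periods of a queue with unit service time, separated by independent unit exponential idle times. By the Borel–Tanner formula [10], $q$ successive avalanches have total size $m$ with probability
$$\frac qm\,\frac{e^{-m}m^{m-q}}{(m-q)!}.$$
This is at least $cm^{-3/2}$ for $q=1$, and at least $c/m$ for $\sqrt m\le q\le2\sqrt m$.

Restrict $q$ to the latter range in each of the $k$ stretches $[1,b_0)$ and $[b_r+a_r,b_{r+1})$, whose lengths are of order $L$. The first two conditions of $\mathcal A_j$ then hold with probability at least
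$$cL^{-1/2}\big(L\cdot L^{-3/2}\cdot L^{-1/2}\big)^{k-1}=cL^{-k+1/2}.$$
Given this, the total idle time $I=x_{b_{k-1}}+1$ is a sum of order $\sqrt L$ exponentials. It lies in $[c\sqrt L,C\sqrt L]$ with probability at least $\frac12$.

Put $n=N+1-b_{k-1}$. The remaining part of $[0,N]$ has length $n-I$, and it receives exactly $n-1$ points with probability at least $cL^{-1/2}$. Given that, its $n$ gaps, each reduced by 1, are exchangeable steps that are at least $-1$ and sum to $-I$.

At least $I$ of their cyclic shifts have no positive partial sum, as in the cycle lemma [10]. Indeed, the future maximum of the periodically extended walk drops by $I$ per period. It drops only at such starting points, and by at most 1 at each. So $b_{k-1}$ covers the remaining sites with conditional probability at least $I/n\ge cL^{-1/2}$.

Multiplying these factors and dividing by the probability of the conditioning event gives $\Pr\mathcal A_j\ge cL^{-k}$. Summing over $j$ proves (3).

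In this letter we have shown that positive feedback alone synchronizes identical linear oscillators, with a failure probability $O(1/N)$ that is smaller still when $N$ has no small prime factor. For conservative coupling, (2) and (3) give $1-P_N(1)\asymp N^{-(p-1)}$, where $p$ is the smallest prime factor of $N$. For dissipative coupling the typical synchronization time is logarithmic, whereas [5] fitted a small power of $N$ to its mean.

Three questions remain open. For $\alpha<1$ we have no matching lower bound, although the failure rates reported in [5] are consistent with order $1/N$ for even $N$. We have not shown that $N^{p-1}(1-P_N(1))$ converges, and the constants obtained from Ramsey's theorem are far from realistic. Finally, the proof uses avalanches through property (a), so it does not settle the conjecture of [8] for the rule without avalanches.

---

[1] C. S. Peskin, *Mathematical Aspects of Heart Physiology* (Courant Institute, New York, 1975); J. Buck, Q. Rev. Biol. **63**, 265 (1988).

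[2] R. E. Mirollo and S. H. Strogatz, SIAM J. Appl. Math. **50**, 1645 (1990).

[3] K. Christensen, Ph.D. thesis, University of Aarhus (1992).

[4] S. Bottani, Phys. Rev. Lett. **74**, 4189 (1995).

[5] S. Bottani, Phys. Rev. E **54**, 2334 (1996); cond-mat/9607056, Sec. 2.1.

[6] W. Senn and R. Urbanczik, SIAM J. Appl. Math. **61**, 1143 (2000).

[7] K. P. O'Keeffe, P. L. Krapivsky and S. H. Strogatz, Phys. Rev. Lett. **115**, 064101 (2015).

[8] K. P. O'Keeffe, *Arithmetic of the sync basin for pulse-coupled oscillators*, arXiv:2609.01668 (2026).

[9] M. Naor, SIAM J. Discrete Math. **4**, 409 (1991); N. Alon and O. N. Feldheim, *A note on general sliding window processes*, Electron. Commun. Probab. **19** (2014).

[10] J. C. Tanner, Biometrika **48**, 222 (1961); L. Takács, *Combinatorial Methods in the Theory of Stochastic Processes* (Wiley, New York, 1967).
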